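\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\V}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rep}{R[\![\eps]\!]}
\DeclareMathOperator{\Hom}{Hom}

\title{Higher Kaledin classes and formality over any commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kaledin class of an algebra over a colored operad detects gauge $n$-formality when $n!$ is invertible in the ground ring. We remove this hypothesis. Over any commutative ring, the Kaledin class is the first term of a sequence of classes, indexed by $1$ and by the powers of the non-invertible primes. This sequence is a complete obstruction, and none of its terms can be omitted. In prime characteristic, we replace it by a single class. Gauge formality itself is equivalent, over any ring, to the existence of a lift of the formal grading automorphism. As an application, formality of algebras of finite type descends along a field extension if and only if the extension is separable.
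\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A differential graded (dg) algebra is \emph{formal} when a zig-zag of quasi-isomorphisms connects it to its homology. Homotopy transfer turns this property into a question of normal forms. Let $R$ be a commutative ring and let $(A,\varphi)$ be an algebra over the cobar construction $\Omega\C$ of a weight-graded cooperad. A \emph{transferred structure} is an equivalent structure
\[\varphi_t=\varphi_*+\varphi_t^{(2)}+\varphi_t^{(3)}+\cdots\]
on $H(A)$, whose first term is the induced one. The algebra is \emph{gauge formal} if an $\infty$-isotopy removes all the other terms, and \emph{gauge $n$-formal} if an $\infty$-isotopy removes the first $n$ of them. For associative algebras over a field, gauge formality is the same as formality \cite[Proposition~2.21]{Emp24}. This article gives complete criteria for these properties, with no assumption on $R$. \bigskip

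\noindent\textbf{Kaledin classes.} In characteristic zero, formality is detected by one cohomology class. It was introduced by Kaledin \cite{Kal07} and developed by Lunts \cite{Lun10} and Melani--Rubi\'o \cite{MR19}. Emprin defined it for algebras over groupoid colored operads and over any ring, and proved the following \cite[Theorem~2.44]{Emp24}.
\begin{itemize}
\item[$\centerdot$] If $n!$ is a unit in $R$, the truncated class $K^n_{\varphi_t}$ vanishes if and only if the algebra is gauge $n$-formal.
\item[$\centerdot$] If $R$ is a $\mathbb{Q}$-algebra, the class $K_{\varphi_t}$ vanishes if and only if it is gauge formal.
\end{itemize}
Over $\Fp$, this covers the range $n<p$, and over $\Z$ only $n=1$. The obstruction sequences of \cite{Emp25} proceed weight by weight. Their weight-graded version is set over any ring, and its terms are identified there with truncations of the Kaledin class. Beyond the above range, however, the first higher operation of a gauge formal algebra need not be a boundary, see Remark~\ref{naive}. The recent article \cite{Emp26} removes the factorials from the intrinsic formality criterion and from a purity criterion, but keeps them for Kaledin classes and for descent. It also shows that gauge formality need not descend along faithfully flat extensions in positive characteristic. \bigskip

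\noindent\textbf{Formality as a lifting problem.} Let $\sigma_t$ be the operator which multiplies the term of weight $k+1$ by $t^k$. When the weight of $\C$ is its homological degree, this is conjugation by the grading automorphism. The purity criterion states that gauge formality follows from a lift of $\sigma_\alpha$, provided that all the elements $\alpha^k-1$ are units, see \cite{Sul77,GNPR05,DCH21,Emp24}. We use instead the \emph{formal grading automorphism} $\sigma_{1+\eps}$ over $\Rep$, for which none of these elements is a unit. The Kaledin class is the obstruction to lifting it modulo $\eps^2$. The obstructions to lifting it further are the \emph{higher Kaledin classes} $K^n_{\varphi_t,j}$. Each of them is defined when the previous ones vanish, and depends on no choice. \bigskip

\noindent\textbf{Outline of the paper.} In Section~\ref{s1}, we show that a lift of $\sigma_{1+\eps}$ forces gauge formality. In Section~\ref{s2}, we construct the higher classes and prove the main result. \bigskip

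\noindent\textbf{Theorem \ref{main}.} \textit{Let $R$ be any commutative ring and let $\C$ be a reduced weight-graded dg cooperad over $R$, colored in a groupoid. Let $(A,\varphi)$ be an $\Omega\C$-algebra with a transferred structure $\varphi_t$.}
\begin{enumerate}
\item \textit{For every integer $n\geqslant1$, the algebra is gauge $n$-formal if and only if $K^n_{\varphi_t,q}=0$ for $q=1$ and for all prime powers $q=p^r\leqslant n$ such that $p$ is not a unit in $R$.}
\item \textit{It is gauge formal if and only if $\varphi_t$ and $\sigma_{1+\eps}\varphi_t$ are $\infty$-isotopic over $\Rep$.}
\end{enumerate}
\bigskip

\noindent When $n!$ is a unit, only $q=1$ remains and Point (1) is Emprin's statement. Over $\Fp$ or $\Z_{(p)}$, there are $1+\lfloor\log_pn\rfloor$ classes. In prime characteristic, we then obtain a criterion involving one class only. \bigskip

\noindent\textbf{Theorem \ref{single}.} \textit{Let $R$ be any commutative $\Fp$-algebra. For every integer $n\geqslant1$, there is an explicit homology class $\kappa^n_{\varphi_t}$ which vanishes if and only if the algebra is gauge $n$-formal.} \bigskip

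\noindent Section~\ref{s3} deals with fields. Descent was known there in characteristic zero, and for $n<p$ in characteristic $p$, see \cite[Theorem~4.1]{Emp24}. \bigskip

\noindent\textbf{Theorem \ref{fields}.} \textit{Over any field, an algebra whose homology is of finite type is gauge formal if and only if all its higher Kaledin classes vanish. For such algebras, gauge formality and gauge $n$-formality descend along every separable field extension.} \bigskip

\noindent Section~\ref{s4} proves that these results are optimal, already for $A_\infty$-algebras. Every class in Theorem~\ref{main} can be the first non-zero one, so the original Kaledin class is faithful \emph{only} under the hypotheses of \cite{Emp24}. Descent fails along \emph{every} non-separable extension, so in characteristic $p$ no complete obstruction class is compatible with all field extensions. Over $\Z$, all the classes may vanish for an algebra of finite type which is not gauge formal. We do not know a useful analogue of the single class $\kappa^n$ over rings containing no field, and we do not treat properads.

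Our main tool is a factorization of $\infty$-isotopies, in the manner of the Birkhoff decomposition of Connes--Kreimer \cite{CK00}. Several steps have counterparts for Hasse--Schmidt derivations of commutative algebras: obstruction modules \cite{Miy25}, the decomposition of multivariate derivations \cite{NT19}, the special role of prime powers \cite{Tir19a}, and base change \cite{Tir19b}. \bigskip

\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item[$\centerdot$] Rings of coefficients are commutative, and tensor products are over $R$ unless stated otherwise. Tensor products with $\Rep$ are $\eps$-adically completed.
\item[$\centerdot$] Gradings are homological. Operadic notations are those of \cite{LV12,Emp24}.
\item[$\centerdot$] A graded module is \emph{of finite type} if it is finitely generated in each degree and each color.
\end{itemize}

\section{Gauge formality and the formal grading automorphism}\label{s1}

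This section characterizes gauge formality by a lifting property. We fix a ring $R$, a groupoid $\V$, a graded $\V$-module $H$, and a reduced weight-graded $\V$-colored dg cooperad $\C$, whose differential lowers the weight by one.

\subsection{Recollections on convolution algebras}

Let $C\coloneqq\C\circ H=\bigoplus_{w\geqslant0}C^{(w)}$ be the cofree coalgebra on $H=C^{(0)}$. For an $R$-algebra $S$, the convolution dg pre-Lie algebra of $H\otimes S$ is
\[\g(S)\coloneqq\prod_{w\geqslant1}\Hom_{\V}\big(C^{(w)},H\otimes S\big)\ ,\]
with product $\star$ and differential $d$. We write $\g\coloneqq\g(R)$. The $\Omega\C$-algebra structures on $H\otimes S$ are the elements $\varphi$ of degree $-1$ such that $d\varphi+\varphi\star\varphi=0$. Such an element defines a differential $d^\varphi\coloneqq d+[\varphi,-]$. The $\infty$-isotopies form a group $G(S)\coloneqq1+\g(S)_0$ for the product $fg\coloneqq f\circledcirc g$. This group acts on $\g(S)_{-1}$ by the affine maps
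\begin{equation}\label{action}
f\cdot\varphi\coloneqq(f\star\varphi+f\circ d_{\C})\circledcirc f^{-1}\ ,
\end{equation}
and it preserves the set of structures, see \cite[Sections~2.3 and~2.5]{Emp24}.

\begin{definition}[Level]
An element of $\g(S)$ of degree $i$ and weight $w$ has \emph{level} $w+i$. We decompose $\infty$-isotopies and structures according to the level:
\[f=1+f_1+f_2+\cdots\ ,\qquad\varphi=\varphi_0+\varphi_1+\varphi_2+\cdots\ ,\]
so that $f_k=f^{(k)}$ and $\varphi_k=\varphi^{(k+1)}$. For $t\in S$, the operator $\sigma_t$ multiplies the component of level $k$ by $t^k$. The symbol $\equiv_n$ denotes congruence modulo the levels $>n$, and $\equiv_\infty$ denotes equality.
\end{definition}

\begin{definition}[Gauge $n$-formality]
Let $1\leqslant n\leqslant\infty$. A structure $\varphi\in\g$ is \emph{gauge $n$-formal} if $g\cdot\varphi\equiv_n\varphi_0$ for some $g\in G(R)$. For $n=\infty$, it is called \emph{gauge formal}.
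\end{definition}

\noindent An $\Omega\C$-algebra has one of these properties if and only if its transferred structure does, see \cite[Proposition~2.17 and Definition~2.22]{Emp24}. Hence we work on $H$, and $\varphi\in\g$ denotes a fixed structure.

As in \cite[Sections~10.1 and~10.2]{LV12}, an $\infty$-isotopy $f$ extends to a coalgebra automorphism $\hat f$ of $C\otimes S$, and $\varphi$ extends to a coderivation which we add to $d_\C$ to get $D_\varphi$. Projecting onto $H\otimes S$ recovers $f$ and $\varphi$, and we have
\[\widehat{fg}=\hat f\hat g\ ,\qquad D_{f\cdot\varphi}=\hat fD_\varphi\hat f^{-1}\ .\]
The formulas defining these extensions have the following two properties.
\begin{enumerate}
\item[(a)] We have $\hat f=\mathrm{id}+\sum_{k\geqslant1}\hat f_k$, where $\hat f_k$ lowers the weight by $k$. Each value of $\hat f_k$ is a finite sum of terms multilinear in values of $f_{k_1},\dots,f_{k_r}$, with $k_1+\dots+k_r=k$.
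\item[(b)] The part of level $k$ of $D_\varphi$ lowers the weight by $k+1$. It is $D_{\varphi_0}$ for $k=0$, and it is linear in $\varphi_k$ for $k\geqslant1$.
\end{enumerate}
It follows that $\sigma_t$ preserves structures and commutes with the product and the action. Moreover, the action preserves $\equiv_n$ and the component of level $0$, and
\begin{equation}\label{first}
(f\cdot\varphi)_m=(f\cdot\varphi_0)_m+\varphi_m\qquad\text{if }\varphi_1=\dots=\varphi_{m-1}=0\ ,\quad m\geqslant1\ .
\end{equation}

\subsection{Factorization of $\infty$-isotopies}

A sequence $S_\bullet=(S_k)_{k\geqslant1}$ of direct summands of the $R$-module $S$ is \emph{multiplicative} if $S_kS_l\subset S_{k+l}$. We say that $f\in G(S)$ \emph{has coefficients in} $S_\bullet$ if each $f_k$ takes values in $H\otimes S_k$.

\begin{lemma}\label{coeff}
Let $S_\bullet$ be multiplicative. The $\infty$-isotopies with coefficients in $S_\bullet$ form a subgroup. If $f$ belongs to it and $\varphi\in\g$, the parts of level $k\geqslant1$ of $D_{f\cdot\varphi}-D_\varphi$ and of $f\cdot\varphi-\varphi$ have coefficients in $S_1+\dots+S_k$. If $\varphi=\varphi_0$, they have coefficients in $S_k$.
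\end{lemma}

\begin{proof}
By (a), the operator $\hat f_k$ sends $C$ to $C\otimes S_k$. This property is preserved by composition and by inversion. The other assertions follow by expanding $\hat fD_\varphi\hat f^{-1}$.
\end{proof}

\begin{lemma}[Factorization]\label{factor}
Suppose that $S=S_k^1\oplus\dots\oplus S_k^r$ for every $k\geqslant1$. Every $f\in G(S)$ is uniquely a product $f^1\cdots f^r$, where $f^a$ has coefficients in $S^a_\bullet$.
\end{lemma}

\begin{proof}
The component of level $k$ of the product is $f^1_k+\dots+f^r_k$, plus terms which only involve components of lower level. So the $f^a_k$ are determined by induction on $k$.
\end{proof}

\subsection{Lifts of the formal grading automorphism}

\begin{theorem}\label{rigid}
Let $1\leqslant n\leqslant\infty$ and set $\eps^\infty\coloneqq0$. The following propositions are equivalent.
\begin{enumerate}
\item The structure $\varphi$ is gauge $n$-formal.
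\item There exists $f\in G(\Rep)$, equal to $1$ modulo $\eps$, such that $f\cdot\varphi\equiv_n\sigma_{1+\eps}\varphi$.
\item There exists $f\in G(\Rep)$ such that $f\cdot\varphi\equiv_n\sigma_{1+\eps}\varphi$ modulo $\eps^{n+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $g\cdot\varphi\equiv_n\varphi_0$, then $f\coloneqq\sigma_{1+\eps}(g)^{-1}g$ satisfies (2). Clearly (2) implies (3). Suppose that (3) holds. For every $k\geqslant1$, we have
\[\Rep=R\,(1+\eps)^k\ \oplus\ \eps^{k+1}\Rep\ \oplus\ R[\eps]_{<k}\ ,\]
where the last summand consists of the polynomials of degree less than $k$. These three sequences are multiplicative. Lemma~\ref{factor} gives
\[f=\sigma_{1+\eps}(g)^{-1}\,h^+\,h^-\ ,\]
where $g\in G(R)$, and where $h^+$ and $h^-$ have coefficients in the second and third sequences. Setting $\psi\coloneqq g\cdot\varphi$, we obtain
\[h^-\cdot\varphi\ \equiv_n\ (h^+)^{-1}\cdot\sigma_{1+\eps}\psi\pmod{\eps^{n+1}}\ .\]
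Let $m$ be an integer with $1\leqslant m\leqslant n$, and suppose that $\psi_1=\dots=\psi_{m-1}=0$. We compare the components of level $m$. By Lemma~\ref{coeff}, the left one is a polynomial in $\eps$ of degree less than $m$. By \eqref{first} and Lemma~\ref{coeff}, the right one is $(1+\eps)^m\psi_m$ modulo $\eps^{m+1}$. The coefficient of $\eps^m$ gives $\psi_m=0$. By induction, $\psi\equiv_n\varphi_0$.
\end{proof}

\noindent The element $g$ is obtained from $f$ once and for all. This is why no convergence problem arises for $n=\infty$.

\section{Kaledin classes over an arbitrary ground ring}\label{s2}

In this section, we construct the obstructions to the lifting problem of Theorem~\ref{rigid}, and we show that only those indexed by $1$ and by prime powers can be non-zero. We then construct the single class in prime characteristic.

\subsection{Higher Kaledin classes}

For $1\leqslant n\leqslant\infty$, let $\h^n$ be the part of $\g$ of level at least $1$, taken modulo the levels $>n$, with the differential $d^\varphi$. For $j\geqslant0$, let $G_j$ be the group of elements of $G(R[\eps]/(\eps^{j+1}))$ which are equal to $1$ modulo $\eps$. For $j\geqslant1$, Formula \eqref{action} gives
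\begin{equation}\label{two}
f\cdot(\psi+\eps^jc)=f\cdot\psi+\eps^jc\qquad\text{and}\qquad(1+\eps^j\lambda)\cdot\varphi=\varphi-\eps^jd^\varphi\lambda\ ,
\end{equation}
for $f\in G_j$, $\lambda\in\g_0$, and $\psi$, $c$ of degree $-1$.

\begin{definition}[Lift of order $j$]
A \emph{lift of order $j$} is an element $f\in G_j$ such that $f\cdot\varphi\equiv_n\sigma_{1+\eps}\varphi$. For $j\geqslant1$, we set
\begin{align*}
\mathcal{K}_j&\coloneqq\{c\in\h^n_{-1}\mid f\cdot\varphi\equiv_n\sigma_{1+\eps}\varphi-\eps^jc\ \text{ for some }f\in G_j\}\ ,\\
\mathcal{J}_j&\coloneqq\{c\in\h^n_{-1}\mid u\cdot\varphi\equiv_n\varphi+\eps^jc\ \text{ for some }u\in G_j\}\ .
\end{align*}
\end{definition}

\begin{proposition}\label{coset}
The set $\mathcal{J}_j$ is a group of cycles containing the boundaries. The set $\mathcal{K}_j$ is non-empty if and only if there is a lift of order $j-1$. In this case, it consists of cycles and is a coset of $\mathcal{J}_j$. It contains $0$ if and only if there is a lift of order $j$.
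\end{proposition}

\begin{proof}
Suppose that two structures reduce to $\varphi$ modulo $\eps$ and differ by $\eps^jc$ in levels at most $n$. Subtracting their Maurer--Cartan equations gives $d^\varphi c\equiv_n0$. So both sets consist of cycles. By \eqref{two}, the set $\mathcal{J}_j$ is a group containing the boundaries, and $\mathcal{K}_j$ is stable under adding elements of $\mathcal{J}_j$. If $f$ and $f'$ give $c$ and $c'$ in $\mathcal{K}_j$, then $f'^{-1}f\cdot\varphi\equiv_n\varphi+\eps^j(c'-c)$. The other assertions hold because $G_j\to G_{j-1}$ is surjective.
\end{proof}

\begin{definition}[Higher Kaledin classes]
Let $J_j\subset H_{-1}(\h^n)$ be the image of $\mathcal{J}_j$. The \emph{$j^{\text{th}}$ Kaledin class} is the coset
\[K^n_{\varphi,j}\coloneqq[\mathcal{K}_j]\in H_{-1}(\h^n)/J_j\ .\]
It is always defined for $j=1$. For $j\geqslant2$, it is defined exactly when $K^n_{\varphi,j-1}$ is defined and zero.
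\end{definition}

\begin{remark}[The first class]\label{classical}
By \eqref{two}, we have $J_1=0$ and $K^n_{\varphi,1}=[\sum_kk\varphi_k]$. Set $\Phi\coloneqq\sum_k\varphi_k\hbar^k$. The map $\sum_kx_k\mapsto\sum_kx_k\hbar^{k-1}$ embeds $\h^n$ in the twisted complex $(\g[\![\hbar]\!]/(\hbar^n))^\Phi$. This embedding is split, since $d^\Phi$ preserves the difference between the level and the degree in $\hbar$. It sends $K^n_{\varphi,1}$ to $[\partial_\hbar\Phi]$. Thus $K^n_{\varphi,1}$ is the truncated Kaledin class of \cite{Emp24}, and $K^\infty_{\varphi,1}$ is the full one.
\end{remark}

\begin{remark}[Invariance]\label{invariance}
Let $g\in G(R)$ and let $\mathrm{Ad}_g$ be the linear part of its action. The substitutions $f\mapsto\sigma_{1+\eps}(g)fg^{-1}$ and $u\mapsto gug^{-1}$ show that $\mathrm{Ad}_g$ sends $K^n_{\varphi,j}$ to $K^n_{g\cdot\varphi,j}$.
\end{remark}

\subsection{The complete obstruction}

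\begin{theorem}\label{main}
Let $R$ be any commutative ring and let $(A,\varphi)$ be an $\Omega\C$-algebra with a transferred structure $\varphi_t$.
\begin{enumerate}
\item For every integer $n\geqslant1$, the algebra is gauge $n$-formal if and only if $K^n_{\varphi_t,q}=0$ for $q=1$ and for all prime powers $q=p^r\leqslant n$ such that $p$ is not a unit in $R$. Each of these classes is defined as soon as the previous ones in this list vanish.
\item It is gauge formal if and only if $\varphi_t$ and $\sigma_{1+\eps}\varphi_t$ are $\infty$-isotopic over $\Rep$.
\end{enumerate}
\end{theorem}

\noindent The proof uses the following proposition, in which Lazard's polynomials $(a+b)^j-a^j-b^j$ play the same role as for formal group laws \cite{Laz55}.

\begin{proposition}\label{prime}
Let $1\leqslant n\leqslant\infty$ and $j\geqslant2$, and suppose that $K^n_{\varphi,j}$ is defined. It is killed by $\binom{j}{i}$ for all $0<i<j$. It is zero unless $j$ is a power of a prime which is not a unit in $R$.
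\end{proposition}

\begin{proof}
Let $f\in G_j$ give $c\in\mathcal{K}_j$, and let $S\coloneqq R[x,\eps]/(\eps^{j+1})$. For $a\in\eps S$, let $f(a)\in G(S)$ be the image of $f$ under $\eps\mapsto a$, so that $f(a)\cdot\varphi\equiv_n\sigma_{1+a}\varphi-a^jc$. Take $a\coloneqq\eps$, $b\coloneqq x\eps$ and $e\coloneqq a+b+ab$. The first identity of \eqref{two}, over $R[x]$, gives
\[\sigma_{1+a}(f(b))\,f(a)\cdot\varphi\ \equiv_n\ \sigma_{1+e}\varphi-(a^j+b^j)c\ .\]
Hence $u\coloneqq f(e)^{-1}\sigma_{1+a}(f(b))f(a)$ is equal to $1$ modulo $\eps$ and satisfies
\[u\cdot\varphi\equiv_n\varphi+\eps^jP(x)c\ ,\qquad P(x)\coloneqq(1+x)^j-1-x^j\ .\]

Fix $0<i<j$. Let $S^>$, $S^=$ and $S^<$ be spanned by the monomials $x^\alpha\eps^\beta$ with $\beta\geqslant1$ for which $\alpha/\beta$ is respectively greater than, equal to, and less than $i/j$. They are closed under multiplication, and $S=R[x]\oplus S^>\oplus S^=\oplus S^<$. Apply Lemma~\ref{factor} to this decomposition. The first factor is trivial, by reduction modulo $\eps$. So $u=u^>u^=u^<$ and
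\[u^=\cdot(u^<\cdot\varphi)\ \equiv_n\ (u^>)^{-1}\cdot\varphi+\eps^jP(x)c\ .\]
By Lemma~\ref{coeff} and the inclusion $S^=S^<\subset S^<$, the left-hand side differs from $u^=\cdot\varphi$ by an element with coefficients in $S^<$. Likewise, $(u^>)^{-1}\cdot\varphi-\varphi$ has coefficients in $S^>$. Taking the components along $S^=$, we find
\[u^=\cdot\varphi\equiv_n\varphi+\tbinom{j}{i}x^i\eps^jc\ .\]
Setting $x=1$ shows that $\binom{j}{i}c\in\mathcal{J}_j$.

The greatest common divisor of these binomial coefficients is $p$ if $j$ is a power of a prime $p$, and $1$ otherwise. Finally, suppose that $pc\in\mathcal{J}_j$ and that $p$ is a unit. The substitution $\eps\mapsto\eps/p$ gives $p^{1-j}c\in\mathcal{J}_j$, hence $c\in\mathcal{J}_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\varphi_t$ is gauge $n$-formal, Theorem~\ref{rigid} provides lifts of every order, so all the classes vanish. Conversely, suppose that the listed classes vanish. By induction on $j\leqslant n$, the class $K^n_{\varphi_t,j}$ is defined and zero: by hypothesis if $j$ is in the list, and by Proposition~\ref{prime} otherwise. So there is a lift of order $n$. Any extension of it to $\Rep$ satisfies Point (3) of Theorem~\ref{rigid}. This proves (1). Point (2) is the case $n=\infty$ of Theorem~\ref{rigid}.
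\end{proof}

\subsection{A single class in prime characteristic}

In this subsection, $R$ is an $\Fp$-algebra, $n$ is an integer, and we work modulo the levels $>n$. Let $M=\bigoplus_{k=1}^nM_k$ and $N=\bigoplus_{k=1}^nN_k$ be the parts of $\g_0$ and $\g_{-1}$ of levels $1,\dots,n$. We regard them as vector spaces over $\Fp$, and take duals and tensor products over $\Fp$.

Let $M'\subset M$ be a graded subspace with a finite homogeneous basis $(e_i)$. The algebra $\OO\coloneqq\mathrm{Sym}(M'^*)=\Fp[s_1,\dots,s_r]$ is graded by the level. Consider the generic $\infty$-isotopy $f\coloneqq1+\sum_is_ie_i\in G(R[s_1,\dots,s_r])$. By (a) and (b), we have
\[E_k\coloneqq(f\cdot\varphi)_k\in\OO_{\leqslant k}\otimes N_k\ .\]
Let $\Gamma_{\leqslant m}(M')$ be the dual of $\OO_{\leqslant m}$. It is the part of level at most $m$ of the divided power algebra on $M'$, and its unit $1$ is the evaluation at $0$. Define
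\[\delta\colon\Gamma_{\leqslant n}(M')\longrightarrow\bigoplus_{k=1}^n\Gamma_{\leqslant n-k}(M')\otimes N_k\ ,\qquad\delta(\lambda)_k\coloneqq\big(b\mapsto(\lambda\otimes\mathrm{id})(bE_k)\big)\ .\]
These maps are compatible with inclusions of subspaces, so we can take the union over all $M'$.

\begin{definition}[The class $\kappa^n$]
Let $\overline{\Gamma}_{\leqslant n}(M)$ be the space of linear forms vanishing on constants, and consider the complex, placed in degrees $0$ and $-1$,
\[\mathfrak{k}^n\coloneqq\Big(\overline{\Gamma}_{\leqslant n}(M)\xrightarrow{\ \delta\ }\bigoplus_{k=1}^n\Gamma_{\leqslant n-k}(M)\otimes N_k\Big)\ .\]
We set $\kappa^n_\varphi\coloneqq[1\otimes\varphi_1+\dots+1\otimes\varphi_n]\in H_{-1}(\mathfrak{k}^n)$.
\end{definition}

\begin{theorem}\label{single}
Let $R$ be any $\Fp$-algebra and let $n\geqslant1$ be an integer. The structure $\varphi$ is gauge $n$-formal if and only if $\kappa^n_\varphi=0$.
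\end{theorem}

\noindent We need two classical results on a connected graded commutative Hopf algebra $B$ of finite type over $\Fp$, whose degrees we double so that no signs occur. By Borel's theorem, $B$ is isomorphic as a graded algebra to a tensor product of polynomial and truncated polynomial algebras on one generator \cite[Theorem~7.11]{MM65}. Moreover, a decomposable primitive element of $B$ lies in the subalgebra $B^p$ of $p$-th powers \cite[Proposition~4.21]{MM65}.

\begin{lemma}\label{hopf}
Let $B=\OO/\mathfrak{a}$ be a graded Hopf algebra, where the ideal $\mathfrak{a}$ is generated in levels less than $n$. A primitive element $z\in B_n$ which vanishes at all the $\Fp$-points of $B$ is zero.
\end{lemma}

\begin{proof}
Write $B=\Fp[x_1,\dots,x_m]/(x_1^{q_1},\dots,x_s^{q_s})$, with $x_i$ homogeneous of level $l_i$ and $q_i\geqslant2$. Lift the $x_i$ to $\OO$ and complete them to a system of homogeneous polynomial generators. After subtracting polynomials in the $x_i$, we may assume that the additional generators lie in $\mathfrak{a}$. Setting them to zero shows that the ideal $(x_1^{q_1},\dots,x_s^{q_s})$ is generated in levels less than $n$. So $q_il_i<n$ for $i\leqslant s$.

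Suppose that $z\neq0$, and let $e$ be maximal such that $z$ lies in the Hopf subalgebra $B^{p^e}$. Then $z$ is indecomposable in $B^{p^e}$. So its expansion in the monomial basis of $B$ involves some non-zero monomial $x_i^{p^e}$, and $p^el_i=n$. If $i\leqslant s$, then $n=p^el_i<q_il_i<n$, which is absurd. So $i>s$, and there is a point with $x_i=1$ and all other coordinates zero. The value of $z$ at this point is the coefficient of $x_i^{p^e}$, which is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
The cycle defining $\kappa^n_\varphi$ is $\delta(1)$. So this class vanishes if and only if, for some $M'$, there is a linear form $\lambda$ on $\OO_{\leqslant n}$ such that
\begin{equation}\label{functional}
\lambda(1)=1\qquad\text{and}\qquad(\lambda\otimes\mathrm{id})(bE_k)=0\quad\text{for all }1\leqslant k\leqslant n\text{ and }b\in\OO_{\leqslant n-k}\ .
\end{equation}
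If $g\cdot\varphi\equiv_n\varphi_0$, the evaluation at $g$ is such a form.

We prove the converse by induction on $n$. Restricting $\lambda$ shows that \eqref{functional} holds for $n-1$. So there is $g\in G(R)$ with $g\cdot\varphi\equiv_{n-1}\varphi_0$, where $g=1$ if $n=1$. We may enlarge $M'$ so that it contains the components of $g$. We may also assume that it contains the coefficients of the product of two generic elements. Indeed, in level $k$ this requires adding finitely many elements which depend only on the levels less than $k$. Now $\OO$ is the graded Hopf algebra of an algebraic group $1+M'$, which acts on $\varphi_0+N$. Right translation by $g$ preserves each $\OO_{\leqslant m}$, and transforms the polynomials $E_k$ of $\varphi$ into those of $g\cdot\varphi$. So we may assume that $\varphi=\varphi_0+\varphi_n$.

Set $\omega_k\coloneqq(f\cdot\varphi_0)_k\in\OO_k\otimes N_k$. We have $E_k=\omega_k$ for $k<n$ and $E_n=\omega_n+\varphi_n$. Let $\mathfrak{a}$ be the ideal generated by the coordinates of $\omega_1,\dots,\omega_{n-1}$. It defines the stabilizer $U$ of $\varphi_0$ modulo the levels $\geqslant n$, so $B\coloneqq\OO/\mathfrak{a}$ is a graded Hopf algebra. By \eqref{first}, the map $\omega_n\colon U\to N_n$ is a morphism of groups. In particular, $\omega_n(U(\Fp))$ is a subspace of $N_n$.

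Suppose that this subspace does not contain $\varphi_n$. Choose a linear form $\ell$ vanishing on it, with $\ell(\varphi_n)=1$. The element $\ell\circ\omega_n$ is primitive in $B$ and vanishes on $U(\Fp)$. By Lemma~\ref{hopf}, it lies in $\mathfrak{a}$. The equations \eqref{functional} for $k<n$ then give $\lambda(\ell\circ\omega_n)=0$, whereas the one for $k=n$ gives $\lambda(\ell\circ\omega_n)=-1$. This is a contradiction. So $\omega_n(u)=-\varphi_n$ for some $u\in U(\Fp)$, and $u\cdot\varphi\equiv_n\varphi_0$.
\end{proof}

\section{Formality criteria over a field}\label{s3}

In this section, the ground ring is a field $\K$. We prove the following theorem, in which separable extensions need not be algebraic and $\C$ is subject to no finiteness condition.

\begin{theorem}\label{fields}
Suppose that $H$ is of finite type over $\K$.
\begin{enumerate}
\item The following are equivalent: $\varphi$ is gauge formal; $\varphi$ is gauge $n$-formal for every integer $n$; all the classes $K^\infty_{\varphi,j}$ vanish.
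\item Let $L/\K$ be a separable extension and let $1\leqslant n\leqslant\infty$. The structure $\varphi$ is gauge $n$-formal if and only if it becomes so over $L$.
\end{enumerate}
\end{theorem}

\subsection{Descent along simple extensions}

A weight-graded subspace $Z\subset C$ is \emph{stable} if $Z\otimes S$ is preserved by $G(S)$, for every $\K$-algebra $S$. For such a subspace, we set
\[T_Z(S)\coloneqq\{g\in G(S)\mid D_{g\cdot\varphi}=D_{\varphi_0}\text{ on }Z\}\ ,\qquad U_Z\coloneqq\{u\in G(\K)\mid D_{u\cdot\varphi_0}=D_{\varphi_0}\text{ on }Z\}\ .\]
By stability, the relation ``$D_\psi=D_{\psi'}$ on $Z$'' is preserved by the action. So $U_Z$ is a subgroup, and $T_Z(\K)$ is empty or of the form $U_Z\,g$. The subspace $C^{(\leqslant n+1)}$ is stable. By (b), the corresponding set $T_Z(S)$ is non-empty if and only if $\varphi$ is gauge $n$-formal over $S$.

\begin{lemma}\label{simple}
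Let $F$ be a field containing $\K$ and let $L=F(x)$, where $x$ is transcendental or separable algebraic over $F$. If $T_Z(L)$ is non-empty, then so is $T_Z(F)$.
\end{lemma}

\begin{proof}
We embed $L$ in an $F$-algebra $S$ equipped with decompositions $S=S_k^+\oplus S_k^-$.
\begin{itemize}
\item[$\centerdot$] If $x$ is transcendental, take $S\coloneqq F(\!(x)\!)$, $S_k^+\coloneqq xF[\![x]\!]$ and $S_k^-\coloneqq F[y]$, where $y=x^{-1}$.
\item[$\centerdot$] If $x$ has a separable minimal polynomial $P$ of degree $e$, take $S\coloneqq\lim_mF[y]/(P^m)$, $S_k^+\coloneqq P^kS$ and $S_k^-\coloneqq F[y]_{<ek}$. The embedding of $L$ is given by Hensel's lemma.
\end{itemize}
In both cases, the two sequences are multiplicative and $F\subset S_1^-\subset S_2^-\subset\dots\subset F[y]$. Factor an element of $T_Z(S)$ as $g^+g^-$. Then
\[D_{g^-\cdot\varphi}=D_{(g^+)^{-1}\cdot\varphi_0}\quad\text{on }Z\ .\]
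By Lemma~\ref{coeff}, the parts of level $k\geqslant1$ of the two sides have coefficients in $S_k^-$ and $S_k^+$ respectively. Since $Z$ is weight-graded, both vanish on $Z$. So $g^-\in T_Z(F[y])$, and it remains to set $y=0$.
\end{proof}

\subsection{Passage to the limit}

Suppose now that $H$ is of finite type. The part of level $k$ of $\g(S)_0$ is then a product $S^{B_k}$, where the set $B_k$ does not depend on $S$. So $G$ is an affine group scheme. Together with the weight grading, it defines a representation of $G\rtimes\mathbb{G}_m$ on $C$. Every representation of an affine group scheme over a field is the union of its finite-dimensional subrepresentations \cite[Section~3.3]{Wat79}. Hence every stable subspace is the union of its finite-dimensional stable subspaces.

If $Z$ is stable and finite-dimensional, then $g\in T_Z(S)$ means that $\hat gD_\varphi=D_{\varphi_0}\hat g$ on a basis of $Z$. By (a), this condition involves finitely many coordinates of $g$. The same holds for $U_Z$.

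\begin{proposition}\label{compact}
Let $W$ be a stable subspace. If $T_Z(\K)$ is non-empty for every finite-dimensional stable subspace $Z\subset W$, then $T_W(\K)$ is non-empty.
\end{proposition}

\noindent The proof relies on the following lemma. Compare with \cite[Section~3]{Tir19a}.

\begin{lemma}\label{subspace}
Suppose that $\K$ is infinite and that $Z$ is stable and finite-dimensional. For $w\geqslant1$, the group $V_Z\coloneqq\{u_w\mid u\in U_Z,\ u_1=\dots=u_{w-1}=0\}$ is a $\K$-vector space.
\end{lemma}

\begin{proof}
An element $u$ lies in $U_Z$ if and only if $\hat u_kD_{\varphi_0}=D_{\varphi_0}\hat u_k$ on $Z$, for all $k$. So $U_Z$ is stable under the operators $\sigma_\lambda$. For the same reason, if $u\in U_Z$ only has components in levels divisible by $w$, then $1+\sum_i\lambda^iu_{iw}\in U_Z$ for all $\lambda\in\K$. It is therefore enough to show that each element of $V_Z$ has a non-zero scalar multiple which comes from such a $u$.

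Let $u\in U_Z$ with $u_1=\dots=u_{w-1}=0$. Let $m>w$ be the smallest level not divisible by $w$ such that $u_m\neq0$, if there is one. The polynomial $(1+X^w)^m-(1+X^m)^w$ is not zero. Indeed, the lowest non-constant terms of its two summands have degrees $wm'$ and $mw'$, where $m'$ and $w'$ are the largest powers of the characteristic dividing $m$ and $w$ (and $m'=w'=1$ in characteristic zero). These degrees differ, since $m>w$ and $w\nmid m$. Choose $\lambda\in\K$ at which this polynomial has a value $c\neq0$, and set
\[u'\coloneqq\sigma_{1+\lambda^m}(u)^{-1}\prod_{i=0}^m\sigma_{\lambda^i}(u)^{\binom{m}{i}}\in U_Z\ .\]
Suppose that $l\leqslant w$, or that $l\leqslant m$ is not divisible by $w$. Then $l$ is not a sum of smaller levels occurring in $u$, so
\[u'_l=\big((1+\lambda^l)^m-(1+\lambda^m)^l\big)\,u_l\ .\]
Thus $u'_w=cu_w$, and $u'$ vanishes in all levels $l\leqslant m$ not divisible by $w$. Membership in $U_Z$ only depends on finitely many levels. We conclude by repeating this step finitely many times and discarding the components of high level.
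\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $Z$ range over the finite-dimensional stable subspaces of $W$. We choose $g_1,g_2,\dots$ inductively, so that for all $w$ and $Z$ the set $T_Z(\K)$ contains an element whose components of levels $1,\dots,w$ are $g_1,\dots,g_w$.

Suppose that $g_1,\dots,g_{w-1}$ are chosen, and let $A_Z\subset\K^{B_w}$ be the set of values of $g_w$ which are suitable for $Z$. It is non-empty, it is a coset of the group $V_Z$, and it is defined by a condition on finitely many coordinates. Moreover, $A_{Z+Z'}\subset A_Z\cap A_{Z'}$. If $\K$ is finite, the $A_Z$ have a common point because $\K^{B_w}$ is compact. If $\K$ is infinite, they are closed affine subspaces by Lemma~\ref{subspace}, and they have a common point because $\K^{B_w}$ is linearly compact. This completes the induction. The element $1+\sum_wg_w$ lies in every $T_Z(\K)$, hence in $T_W(\K)$.
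\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
By Theorem~\ref{rigid}, gauge formality implies that all the classes $K^\infty_{\varphi,j}$ vanish, and this implies gauge $n$-formality for every integer $n$. Every finite-dimensional subspace of $C$ lies in some $C^{(\leqslant n+1)}$. So Proposition~\ref{compact}, with $W=C$, completes the proof of (1).

For (2), suppose that $\varphi$ is gauge $n$-formal over $L$. Let $Z$ be a finite-dimensional stable subspace of $W\coloneqq C^{(\leqslant n+1)}$. The set $T_Z(L)$ is non-empty and is defined by a condition on finitely many coordinates. So $T_Z(L')$ is non-empty for some finitely generated subextension $L'$. Being separable, $L'$ is a finite tower of simple extensions which are transcendental or separable algebraic \cite[Section~26]{Mat86}. By Lemma~\ref{simple}, the set $T_Z(\K)$ is non-empty, and Proposition~\ref{compact} applies. The converse is immediate.
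\end{proof}

\section{Optimality}\label{s4}

This section shows that the previous results cannot be strengthened. All the examples are $A_\infty$-algebras with zero differential and free underlying module. The weight is the arity minus one.

\begin{theorem}\label{sharp}
There exist $A_\infty$-algebras with the following properties.
\begin{enumerate}
\item Over any ring $R$, and for any power $q>1$ of a prime $p$ which is not a unit in $R$: an algebra of rank $3$ such that $K^n_{\varphi,j}=0$ for all $n$ and all $j<q$, and $K^n_{\varphi,q}\neq0$ for all $n\geqslant q$.
\item For any non-separable extension $L/\K$ in characteristic $p$: a finite-dimensional algebra over $\K$ which is not gauge $p$-formal, and which becomes gauge formal over $L$.
\item Over $\Z$: an algebra of finite type which is not gauge formal, although all the classes $K^n_{\varphi,j}$ vanish and it is gauge formal over every $\Z_{(p)}$.
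\item Over $\Fp$: an algebra, not of finite type, which is not gauge formal although all the classes $K^n_{\varphi,j}$ vanish.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item The truncated Kaledin class of \cite{Emp24} detects gauge $n$-formality for all algebras over $R$ if and only if $n!$ is a unit. The full class detects gauge formality for all of them if and only if $R$ is a $\mathbb{Q}$-algebra.
\item Gauge formality descends along a field extension, for all algebras of finite type, if and only if the extension is separable.
\item Let $p\leqslant n\leqslant\infty$. Over fields of characteristic $p$, no obstruction class detects gauge $n$-formality if it is natural under field extensions and these induce injections on the groups where it lives.
\end{enumerate}
\end{corollary}

\begin{proof}
Point (1) follows from \cite[Theorem~2.44]{Emp24} and from Theorem~\ref{sharp}(1) with $q=p$. Point (2) combines Theorems~\ref{fields} and~\ref{sharp}(2). A class as in (3) would force descent along all extensions, contradicting Theorem~\ref{sharp}(2).
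\end{proof}

\subsection{Algebras attached to systems of congruences}

We describe the examples dually. Given a set of graded variables, let $H$ be the free module such that these variables are dual to a basis of its suspension. Transposing $D_\varphi$ and $\hat f$ gives the following dictionary, in the algebra of non-commutative formal series in the variables.
\begin{itemize}
\item[$\centerdot$] A structure is a square-zero derivation $\partial$ of degree $-1$ such that each $\partial v$ only contains words of length at least $2$. Level $k$ corresponds to words of length $k+2$.
\item[$\centerdot$] An $\infty$-isotopy is an automorphism $\tau$ of degree $0$ such that each $\tau(v)-v$ only contains words of length at least $2$. It relates $\partial$ and $\partial'$ when $\tau\partial=\partial'\tau$.
\end{itemize}
In both cases, each word must occur in the images of finitely many variables only.

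Let $I$ be a set and let $Q$ be a set of prime powers. For each $q\in Q$, we write $p$ for the prime dividing $q$, and we fix a finite subset $I_q\subset I$ and elements $t_{q,i},a_q\in R$. Consider the system of congruences
\begin{equation}\label{system}
\sum_{i\in I_q}t_{q,i}\,x_i^q\equiv a_q\pmod{pR}\ ,\qquad q\in Q\ ,
\end{equation}
whose unknown is a \emph{finitely supported} family $(x_i)_{i\in I}$ of elements of $R$.

We take even variables $u$ and $y_i$, for $i\in I$, in degree $0$. For $q\in Q$, we take even variables $z_q$ and $z_{q,i,l}$ in degree $2q$, where $i\in I_q$ and $1\leqslant l\leqslant q-1$, and we set $z_{q,i,0}\coloneqq z_q$. The derivation $\partial_a$ vanishes on these. There is one odd variable for each of the following polynomials, and $\partial_a$ sends it to this polynomial:
\begin{align}
&y_iu-uy_i&&\text{for }i\in I\ ,\label{r1}\\
&p\,uz&&\text{for each variable $z$ of degree }2q\ ,\label{r2}\\
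&y_iz_{q,i,l}-uz_{q,i,l+1}&&\text{for }i\in I_q\text{ and }0\leqslant l\leqslant q-2\ ,\label{r3}\\
&\textstyle\sum_{i\in I_q}t_{q,i}\,y_iz_{q,i,q-1}-a_qu^{q+1}z_q&&\text{for }q\in Q\ .\label{r4}
\end{align}
Clearly $\partial_a^2=0$. The part of level $0$ is $\partial_0$, and the term containing $a_q$ has level $q$. The construction commutes with extension of scalars. The module $H$ is of finite type if $I$ is finite, and of finite rank if $Q$ is finite too.

\begin{proposition}\label{realize}
\leavevmode
\begin{enumerate}
\item Let $x$ be a finitely supported family, and suppose that $a'_q\equiv a_q-\sum_it_{q,i}x_i^q\pmod{pR}$ for all $q\in Q$. Then $\partial_a$ and $\partial_{a'}$ are $\infty$-isotopic.
\item Let $1\leqslant n\leqslant\infty$. The structure $\partial_a$ is gauge $n$-formal if and only if the congruences \eqref{system} with $q\leqslant n$ have a common solution.
\end{enumerate}
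\end{proposition}

\begin{proof}
Let us prove (1). We omit the indices $q$ and $i$, and set
\[\tau(u)\coloneqq u\ ,\qquad\tau(y)\coloneqq y+xu^2\ ,\qquad\tau(z_l)\coloneqq\sum_{m=0}^l\binom{l}{m}(xu)^{l-m}z_m\ .\]
Let $\mathcal{R}$ be spanned by the products $\alpha r\beta$, where $r$ is one of the polynomials \eqref{r1}, \eqref{r2}, \eqref{r3}, and $\alpha,\beta$ are words in the even variables which are not both empty. The map $\tau$ fixes \eqref{r1}, and it fixes \eqref{r2} modulo $\mathcal{R}$. For $m<l\leqslant q-1$, we have $yu^{l-m}z_m\equiv u^{l-m+1}z_{m+1}$ modulo $\mathcal{R}$. Pascal's rule then gives
\[\tau(yz_l)\equiv yz_l+u\sum_{m=0}^l\binom{l+1}{m}(xu)^{l+1-m}z_m\pmod{\mathcal{R}}\ .\]
For $l\leqslant q-2$, this says that $\tau$ fixes \eqref{r3} modulo $\mathcal{R}$. For $l=q-1$, the prime $p$ divides $\binom{q}{m}$ when $0<m<q$, so that $\tau(yz_{q-1})\equiv yz_{q-1}+x^qu^{q+1}z_0$. Since $p\,u^{q+1}z_0\in\mathcal{R}$, the map $\tau$ sends the polynomial \eqref{r4} for $a$ to the one for $a'$, modulo $\mathcal{R}$.

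So for each odd variable $v$, we can write $\tau(\partial_av)=\partial_{a'}v+\sum c\,\alpha\,\partial_{a'}(v')\,\beta$, with $c\in R$ and $\alpha,\beta$ not both empty. Setting $\tau(v)\coloneqq v+\sum c\,\alpha v'\beta$ gives $\tau\partial_a=\partial_{a'}\tau$. The finiteness condition on $\tau$ holds because $x$ is finitely supported and each $I_q$ is finite.

Let us prove (2). Given a solution, we apply (1) with $a'_q=0$ for $q\leqslant n$. Conversely, suppose that $\tau\partial_a=\partial'\tau$, where $\partial'-\partial_0$ only has components of level $>n$. Let $x_i$ be the coefficient of $u^2$ in $\tau(y_i)$. This family is finitely supported. Fix $q\in Q$ with $q\leqslant n$. Let $\chi$ be the morphism to $(R/pR)[\![u]\!][z]/(z^2)$ which sends $u$ to $u$, $z_q$ to $z$, and all the other variables to $0$. We have $\chi\partial_0=0$. So, for every variable $v$, the element $\chi\tau(\partial_av)=\chi\partial'\tau(v)$ only contains words of length at least $q+3$. For degree reasons, we can write
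\[\chi\tau(u)=U\ ,\qquad\chi\tau(y_i)=Y_i\ ,\qquad\chi\tau(z_{q,i,l})=Z_{i,l}\,z\ ,\]
where $U=u+O(u^2)$, $Y_i=x_iu^2+O(u^3)$, and the $Z_{i,l}$ are series in $u$. The series $Z_{i,0}=1+O(u)$ does not depend on $i$. The polynomials \eqref{r3} give $Y_iZ_{i,l}\equiv UZ_{i,l+1}$ modulo $u^{q+2}$. By induction, $Z_{i,l}=x_i^lu^l+O(u^{l+1})$ for $l\leqslant q-1$. The coefficient of $u^{q+1}z$ in the image of \eqref{r4} is therefore $\sum_it_{q,i}x_i^q-a_q$, and it vanishes in $R/pR$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\noindent(1) Take variables $u$ of degree $0$ and $v_1,v_2$ of degree $1$, with $\partial u=0$, $\partial v_1=pu^2$ and $\partial v_2=u^{q+2}$. Modulo $\eps^q$, we have $(1+\eps)^q=1+pb$ for some $b\in\eps\Z[\eps]$. The automorphism which fixes $u$ and $v_1$ and sends $v_2$ to $v_2+bu^qv_1$ is then a lift of order $q-1$, in all levels. So the classes of index $j<q$ vanish.

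Over the non-zero ring $R/pR$, the structure is concentrated in level $q$ and is not zero. By \eqref{first}, no $\infty$-isotopy changes its component of level $q$. So $\varphi$ is not gauge $q$-formal. By Theorem~\ref{rigid}, there is no lift of order $q$ when $n\geqslant q$. \medskip

\noindent(2) By MacLane's criterion \cite[Section~26]{Mat86}, the fields $\K$ and $L^p$ are not linearly disjoint over $\K^p$. So there are elements $a,t_1,\dots,t_m\in\K$, linearly independent over $\K^p$, such that the equation $\sum_it_ix_i^p=a$ has a solution in $L$. It has none in $\K$. We apply Proposition~\ref{realize} with $Q=\{p\}$. \medskip

\noindent(3) Take one unknown $x$ and let $Q$ be the set of all primes. Consider the system
\[x^2\equiv1\pmod 2\ ,\qquad x^p\equiv0\pmod p\quad\text{for every odd prime }p\ .\]
It has no solution in $\Z$, it has one in every $\Z_{(p)}$, and each finite subsystem has one in $\Z$. By Proposition~\ref{realize}, it only remains to check that the classes vanish. Fix $j$. The structure is $\infty$-isotopic to some $\partial_{a'}$ with $a'_q=0$ for $q\leqslant j$. The operator $\sigma_{1+\eps}$ multiplies $a'_q$ by $(1+\eps)^q$, which is congruent to $1$ modulo $(p,\eps^{j+1})$ for $q>j$. Point (1) of Proposition~\ref{realize}, over $R[\eps]/(\eps^{j+1})$ and with $x=0$, gives an $\infty$-isotopy $f$ from $\partial_{a'}$ to $\sigma_{1+\eps}\partial_{a'}$. Then $f\,(f|_{\eps=0})^{-1}$ is a lift of order $j$ in all levels, and we conclude by Remark~\ref{invariance}. \medskip

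\noindent(4) Take $I=Q=\{p,p^2,\dots\}$ and the system $x_q^q=1$, for $q\in Q$. Each finite subsystem has a solution, but the whole system has no finitely supported one. The argument of (3) applies. \qed

\begin{remark}\label{naive}
The equation $x^p=1$ gives a finite-dimensional gauge formal algebra $\varphi=\varphi_0+\varphi_p$ over $\Fp$ such that $\varphi_p$ is not a Hochschild coboundary. Indeed, suppose that $\varphi_p=d^{\varphi_0}\lambda$, with $\lambda$ of level $p$. The $\infty$-isotopy $1+t\lambda$ would then make $\varphi_0+t\varphi_p$ gauge $p$-formal over $\Fp(t)$. This contradicts Proposition~\ref{realize}, since $t$ is not a $p$-th power. So, from level $p$ on, the class of the first higher operation is no longer an obstruction to formality.
\end{remark}

\begin{thebibliography}{GNPR05}

\bibitem[CK00]{CK00} A.~Connes and D.~Kreimer, \emph{Renormalization in quantum field theory and the Riemann--Hilbert problem I}, Comm. Math. Phys. 210 (2000).

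\bibitem[DCH21]{DCH21} G.~C.~Drummond-Cole and G.~Horel, \emph{Homotopy transfer and formality}, Ann. Inst. Fourier 71 (2021).

\bibitem[Emp24]{Emp24} C.~Emprin, \emph{Kaledin classes and formality criteria}, arXiv:2404.17529.

\bibitem[Emp25]{Emp25} C.~Emprin, \emph{Obstruction sequences to homotopy equivalences}, arXiv:2509.17895.

\bibitem[Emp26]{Emp26} C.~Emprin, \emph{Formality transmission}, arXiv:2610.39767.

\bibitem[GNPR05]{GNPR05} F.~Guill\'en, V.~Navarro, P.~Pascual and A.~Roig, \emph{Moduli spaces and formal operads}, Duke Math. J. 129 (2005).

\bibitem[Kal07]{Kal07} D.~Kaledin, \emph{Some remarks on formality in families}, Mosc. Math. J. 7 (2007).

\bibitem[Laz55]{Laz55} M.~Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955).

\bibitem[Lun10]{Lun10} V.~A.~Lunts, \emph{Formality of DG algebras (after Kaledin)}, J. Algebra 323 (2010).

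\bibitem[LV12]{LV12} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Springer, 2012.

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Miy25]{Miy25} T.~Miyamoto, \emph{Finiteness of leaps of modules of integrable derivations of algebras of finite type}, arXiv:2512.00690.

\bibitem[MM65]{MM65} J.~W.~Milnor and J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem[MR19]{MR19} V.~Melani and M.~Rubi\'o, \emph{Formality criteria for algebras over operads}, J. Algebra 529 (2019).

\bibitem[NT19]{NT19} L.~Narv\'aez-Macarro and M.~P.~Tirado Hern\'andez, \emph{On the bracket of integrable derivations}, arXiv:1912.11635.

\bibitem[Sul77]{Sul77} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem[Tir19a]{Tir19a} M.~P.~Tirado Hern\'andez, \emph{Leaps of modules of integrable derivations in the sense of Hasse--Schmidt}, arXiv:1901.03580.

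\bibitem[Tir19b]{Tir19b} M.~P.~Tirado Hern\'andez, \emph{On the behavior of modules of $m$-integrable derivations in the sense of Hasse--Schmidt under base change}, arXiv:1905.01704.

\bibitem[Wat79]{Wat79} W.~C.~Waterhouse, \emph{Introduction to affine group schemes}, Springer, 1979.

\end{thebibliography}

\end{document}
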